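\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Dbf}{\mathbf{D}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\hbf}{\mathbf{h}}
\newcommand{\pbf}{\mathbf{p}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
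\newcommand{\Wscr}{\mathscr{W}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\title[The singularity degree of flat singular points]{The singularity degree
of flat singular points of area-minimizing currents: a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Lellis and Skorobogatova attached a set of frequency values to each flat
singular point of an area-minimizing integral current, and proved that this set
consists of a single number, which is at least $1$. We give a short proof of
their theorem and of the properties which accompany it, in the same generality.
The main tool is a three-circles inequality for a dyadic envelope of the $L^2$
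distance of the current from a fixed plane. It holds for every plane and at every
scale. It replaces the Hardt--Simon inequality, the comparison of consecutive
center manifolds and the BV estimate for the frequency function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $T$ be an $m$-dimensional integral current which minimizes area in a
Riemannian manifold $\Sigma$. By Almgren's theorem \cite{Alm}, revisited by
De Lellis and Spadaro in \cite{DS1,DS2,DS3,DS4,DS5}, its interior singular set has
dimension at most $m-2$. The hard part of that theorem concerns the \emph{flat
singular points}, where some tangent cone is a plane with multiplicity $Q\geq 2$.
Along a sequence of scales at which $T$ flattens, one writes most of the current
as a $Q$-valued graph over a \emph{center manifold}. After normalization these
graphs converge to a nontrivial Dir-minimizing map, called a \emph{fine blow-up}.

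\subsection{Singularity degree}
The center manifold may have to be replaced infinitely often as the scale
decreases, and the tangent cone is not known to be unique. It is therefore not
clear that two fine blow-ups at the same point have anything in common. The main
theorem of De Lellis and Skorobogatova \cite[Theorem 2.9]{DSk1} says that they all
have the same frequency at the origin, the \emph{singularity degree}, and that
this number is at least $1$. It is the first step towards the rectifiability of
the singular set, which is completed in \cite{DSk2,DMS}.

We reprove this theorem, together with the six accompanying statements of
\cite[Theorem 2.10]{DSk1}; see Theorems \ref{t:main} and \ref{t:consequences}.
From \cite{DSk1} we take only the definitions. The inputs are classical facts on
varifolds and the results of \cite{DS1,DS2,DS3,DS4,DS5}, on which those
definitions rest. We do not address rectifiability, and we do not reprove the
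auxiliary estimates of \cite{DSk1} which are reused in \cite{DSk2,DMS}.

\subsection{The height envelope}
Place the point at the origin and, for an $m$-plane $\pi$, let
\[
h_\pi(r)=r^{-m-2}\int_{\Bbf_r}\dist(z,\pi)^2\,d\|T\|(z)\,.
\]
In the linear theory $\log h_\pi$ is a convex function of $\log r$.

\begin{example}
For the curve $\{w^2=z^3\}\subset\mathbb C^2$ and a plane $\pi$ at a small angle
$\theta$ from $\{w=0\}$, $h_\pi(r)$ is comparable to $\theta^2+r$. As $r\downarrow0$
the logarithmic slope tends to $0$ if $\theta\neq0$, and to $1$ if $\theta=0$. The
larger of these two limits determines the singularity degree, which is
$1+\frac12$. For $\{(w-z^2)^2=z^5\}$ the degree is $\frac52$, but the height over
the tangent plane is of order $r^2$ and does not detect it.
\end{example}

The proof rests on three observations.
\begin{itemize}
\item[(i)] For a current, convexity holds up to errors which involve larger scales
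and the curvature of $\Sigma$. Both are absorbed if $h_\pi$ is replaced by its
smallest majorant $e_\pi$ whose dyadic slope is at most a fixed $\sigma<2$. The
slope of $e_\pi$ is then monotone up to an error $Ce_\pi^\gamma$
(Section \ref{s:envelope}).
\item[(ii)] Where the slope stays away from $0$, these errors form a geometric
series. Where $e_\pi$ is not small, the slope is close to $0$, because $T$ is close
to a cone. Hence the slope is almost monotone, uniformly in $\pi$. This yields a
decay exponent $\beta$, which is nonnegative simply because $e_\pi$ is bounded
(Section \ref{s:exponent}).
\item[(iii)] If there are infinitely many center manifolds, their curvature is
bounded by $Ce_\pi^{1/2}$. In the blow-up they contribute a quadratic term, which
is negligible because $\beta<2$. So every fine blow-up is homogeneous of degree
$1+\frac\beta2$ (Section \ref{s:infinite}).
\end{itemize}
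If there are finitely many center manifolds, the frequency estimate of \cite{DS5}
applies down to scale zero and the theorem follows quickly, as it does in
\cite{DSk1} (Section \ref{s:finite}).

\subsection{Comparison with earlier work}
The proof in \cite{DSk1} obtains the lower bound from the Hardt--Simon inequality.
It compares fine blow-ups with blow-ups over a plane by going through the
construction of the center manifold cube by cube. It then estimates the jumps of
the frequency between consecutive center manifolds to get a BV bound, and treats
degree $1$ and degree larger than $1$ by separate arguments. None of these steps is
needed here. We do keep three ideas of \cite{DSk1}: to compare fine blow-ups with
heights over a plane, to sum errors which are powers of the excess while the
frequency stays above $1$, and to use nonflat cones as a barrier.

The closest work in method is that of Krummel and Wickramasekera \cite{KW1}. In
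Euclidean space they introduce a \emph{planar frequency}, prove that it is almost
monotone on intervals where the current decays to the reference plane at a power
rate, and combine this with its value on cones to exclude oscillation between fast
and slow decay. The principle that slow decay should be measured against a plane,
and fast decay against a single center manifold, is theirs; it is developed further
in \cite{KW3,KW4}. Our slope is a discrete substitute for their frequency. The
envelope removes the decay hypothesis and handles a curved ambient manifold at no
extra cost, and we need no result from their papers.

The computation in Lemma \ref{l:three} is Almgren's, arranged as in Weiss's
monotonicity formula \cite{Weiss}, with a weight of the kind used by Kukavica
\cite{Kuk}. Slowly varying majorants are a familiar device: see Tao's frequency
envelopes \cite{Tao}, or \cite[Section 4]{Cone} for a recent use in the study of
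tangent cones.

\section{Main statements}\label{s:setup}

We use the notation of \cite{DS4,DS5}. In particular $T_{0,r}$ is the image of $T$
under $z\mapsto z/r$,
\[
\Ebf(T,\Bbf_r,\pi)=\frac1{2\omega_mr^m}\int_{\Bbf_r}|\vec T-\vec\pi|^2\,d\|T\|\,,
\]
and $\Ebf(T,\Bbf_r)$ is the minimum of this quantity over oriented $m$-planes. The
positive parameters $\delta_2,\beta_2,\gamma_2,\eps_3$ are those of \cite{DS4,DS5}.
The following is the setting of \cite[Assumptions 2.1--2.3]{DSk1}.

\begin{assumption}\label{a:main}
$\Sigma\subset\R^{m+n}$ is a $C^{3,\kappa_0}$ submanifold of dimension
$m+\bar n\geq m+2$. The integral $m$-current $T$ is area-minimizing in $\Sigma$ and
has no boundary in $\Bbf_{7\sqrt m}$. The origin is a flat singular point of density
$Q\geq2$. We have dilated so that $\mathbf c(\Sigma)\leq\bar\eps$, with $\bar\eps$
small, and so that the construction of \cite[Section 2]{DS5} applies. Here
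$\mathbf c(\Sigma)$ bounds the $C^{2,\kappa_0}$ norms of the differentials of the
maps which describe $\Sigma$ as a graph over its tangent planes.
\end{assumption}

Constants $C$ and $c$ may depend on $T$ and $\Sigma$. They never depend on radii,
planes or indices.

The construction just mentioned produces the \emph{intervals of flattening}
$]s_j,t_j]$. For each $j$ it gives a center manifold $\Mcal_j$ for $T_{0,t_j}$, with
a base point $p_j$, and a Lipschitz $Q$-valued normal approximation $N_j$ on
$\Mcal_j$. We write $\Bcal_r$ for the geodesic balls about the base point. As in
\cite{DSk1}, the construction is run with the parameter
\begin{equation}\label{e:m}
\mm_j:=\max\big\{\Ebf(T,\Bbf_{6\sqrt m\,t_j}),\ \bar\eps^2t_j^{2-2\delta_2}\big\}
\leq\eps_3^2\,.
\end{equation}
One has $s_j<2^{-5}t_j$. If $s_j=0$ the construction ends. Otherwise $t_{j+1}$ is the
largest $r\leq s_j$ with $\Ebf(T,\Bbf_{6\sqrt m\,r})\leq\eps_3^2$.

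\subsection{Compactness procedure}\label{ss:compactness}
A \emph{blow-up sequence} is a sequence $r_k\to0$ such that $T_{0,r_k}$ converges to
$Q\cur{\pi_0}$ for some plane $\pi_0$. For large $k$ there is $j(k)$ with
$r_k\in\,]s_{j(k)},t_{j(k)}]$. The reverse Sobolev inequality
\cite[Corollary 5.3]{DS5} selects a radius
$\bar r_k\in\,]r_k/t_{j(k)},2r_k/t_{j(k)}]$. Set
\begin{gather*}
\bar\Mcal_k:=\bar r_k^{-1}\Mcal_{j(k)},\qquad
\bar N_k(p):=\bar r_k^{-1}N_{j(k)}(\bar r_kp),\\
\hbf_k:=\|\bar N_k\|_{L^2(\Bcal_{3/2})},\qquad
u_k:=\hbf_k^{-1}\,\bar N_k\circ\exp_k\,.
\end{gather*}
Here $\exp_k$ is the exponential map of $\bar\Mcal_k$ at
$\bar p_k:=p_{j(k)}/\bar r_k$, and the tangent plane is identified with $\pi_0$ by a
small rotation. By \cite[Lemma 6.1, Theorem 6.2 and its proof]{DS5}, the following
holds along a subsequence:
\begin{itemize}
\item[(C1)] $\mm_{j(k)}\bar r_k\to0$, the manifolds $\bar\Mcal_k$ converge to $\pi_0$
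in $C^2$, and $\exp_k$ converges to the identity in $C^1(B_{3/2})$;
\item[(C2)] $u_k$ converges strongly in $L^2\cap W^{1,2}_{\rm loc}$ to a
Dir-minimizing map $u:B_{3/2}\to\Acal_Q(\pi_0^\perp)$ with $\|u\|_{L^2}=1$, whose
average $\boldsymbol\eta\circ u$ vanishes identically.
\end{itemize}
Let $\phi(t):=\min\{1,(2-2t)_+\}$ and define
\[
D_u(r):=\int\phi\big(\tfrac{|x|}r\big)|Du|^2,\qquad
H_u(r):=-\int\phi'\big(\tfrac{|x|}r\big)\frac{|u|^2}{|x|},\qquad
I_u(r):=\frac{rD_u(r)}{H_u(r)}\,.
\]
We denote by $\Dbf_j,\Hbf_j,\Ibf_j$ the same quantities for $N_j$ on $\Mcal_j$, with
the geodesic distance from $p_j$ in place of $|x|$.

\begin{definition}
Any map $u$ obtained in this way is a \emph{fine blow-up}. The set of
\emph{frequency values} $\Fcal(T,0)$ consists of the numbers
$I_u(0):=\lim_{r\downarrow0}I_u(r)$, as $u$ ranges over all fine blow-ups. The
\emph{singularity degree} is $\Irm(T,0):=\inf\Fcal(T,0)$.
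\end{definition}

\subsection{Main results}
Both of the following theorems are due to De Lellis and Skorobogatova.

\begin{theorem}\label{t:main}
Under Assumption \ref{a:main}, $\Fcal(T,0)=\{\Irm(T,0)\}$ and $\Irm(T,0)\geq1$.
\end{theorem}

\begin{theorem}\label{t:consequences}
Under Assumption \ref{a:main}, and with $\Irm:=\Irm(T,0)$, the following holds.
\begin{itemize}
\item[(i)] Every fine blow-up is homogeneous of degree $\Irm$.
\item[(ii)] If $s_J=0$, then $\Ibf_J(r)\to\Irm$ as $r\downarrow0$.
\item[(iii)] $\Ibf_{j(k)}(r_k/t_{j(k)})\to\Irm$ along every blow-up sequence. If there
are infinitely many intervals of flattening and $\Irm>1$, then the supremum of
$|\Ibf_j-\Irm|$ over $]s_j/t_j,1]$ tends to $0$.
\item[(iv)] If $\Irm>1$, then $T$ has a unique tangent cone $Q\cur{\pi_0}$ at $0$, and
$\Ebf(T,\Bbf_r,\pi_0)=O(r^a)$ for every $0<a<\min\{2(\Irm-1),2-2\delta_2\}$.
\item[(v)] If $\Irm>2-\delta_2$, then $s_J=0$ for some $J$.
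\item[(vi)] If $\Irm<2-\delta_2$, there are infinitely many intervals of flattening and
$\inf_js_j/t_j>0$.
\end{itemize}
\end{theorem}

\subsection{Frequency function}
We recall the linear theory \cite[Sections 3.4, 3.5]{DS1}. For a nontrivial
Dir-minimizer $u$ on $B_{3/2}$, $H_u$ is positive, $I_u$ is nondecreasing, and
\begin{equation}\label{e:Hu}
\frac d{dr}\log\big(r^{1-m}H_u(r)\big)=\frac{2I_u(r)}r\,.
\end{equation}
Moreover $u$ is homogeneous of degree $\alpha$ if and only if $I_u\equiv\alpha$. The
same holds with the sharp cut-off in place of $\phi$, and the limit $\alpha=I_u(0)$
is the same. Set $h_u(\rho):=\rho^{-m-2}\int_{B_\rho}|u|^2$. Integrating the sharp
version of \eqref{e:Hu} gives:
\begin{itemize}
\item[(F)] $\log h_u(\rho)/\log\rho\to2(\alpha-1)$ as $\rho\downarrow0$. The function
$\rho^{-2(\alpha-1)}h_u(\rho)$ is nondecreasing, and it is constant only if $u$ is
$\alpha$-homogeneous.
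\end{itemize}
By (C1) and (C2), whenever $\rho_k\to\rho\in\,]0,\frac32[$ we have
\begin{equation}\label{e:conv}
\frac{\Dbf_{j(k)}(\rho_k\bar r_k)}{\hbf_k^2\bar r_k^{m}}\to D_u(\rho),\qquad
\frac{\Hbf_{j(k)}(\rho_k\bar r_k)}{\hbf_k^2\bar r_k^{m+1}}\to H_u(\rho),\qquad
\Ibf_{j(k)}(\rho_k\bar r_k)\to I_u(\rho)\,.
\end{equation}

\subsection{Estimates on the center manifolds}
By \cite[Theorem 1.17]{DS4}, $\Mcal_j$ is a graph with small slope and its second
fundamental form satisfies
\begin{equation}\label{e:curv}
|A_{\Mcal_j}|\leq C\mm_j^{1/2}\,.
\end{equation}
There is a closed set $\Kcal_j\subset\Mcal_j$ over which $T_{0,t_j}$ coincides with the
current parametrized by $p\mapsto\sum_i\cur{p+(N_j)_i(p)}$. For $s_j/t_j<r\leq3$,
\begin{gather}
\Ebf(T_{0,t_j},\Bbf_r)\leq Cr^{2-2\delta_2},\qquad
\Dbf_j(r)\leq C\mm_jr^{m+2-2\delta_2},\label{e:decay}\\
\|N_j\|_{L^\infty(\Bcal_r)}\leq C\mm_j^{1/2m}r^{1+\beta_2},\qquad
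\|DN_j\|_{L^\infty(\Bcal_r)}+r^{-m}|\Bcal_r\setminus\Kcal_j|
\leq C(\mm_jr)^{\gamma_2}.\label{e:N}
\end{gather}
For \eqref{e:decay} see \cite[Proposition 2.2(iv), Remark 3.4]{DS5}. The bounds
\eqref{e:N} are those of \cite[Theorem 2.4]{DS4}, applied on the Whitney regions which
meet $\Bcal_r$; these have size at most $Cr$ by condition (Go) in
\cite[Section 2.1]{DS5}.

Finally, there is a constant $C_0\geq1$ such that, if $s_j>0$, then
\begin{equation}\label{e:stop}
\mm_j(s_j/t_j)^{2-2\delta_2}\leq C\,\Ebf(T,\Bbf_{C_0s_j})\,.
\end{equation}
This only unwinds the definition of $s_j$, as we now check in the notation of
\cite[Definition 1.10]{DS4}. By definition $s_j/t_j=64\sqrt m\,\ell(L)$, where $L$ is a
largest Whitney cube with $\dist(0,L)\leq64\sqrt m\,\ell(L)$. A cube in $\Wscr_n$ touches
a Whitney cube of twice its size, so $L\notin\Wscr_n$ by maximality. Since $0\in\spt T$,
the height bound in \cite[Proposition 4.1]{DS4} gives $|p_L|\leq66\sqrt m\,\ell(L)$. As
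the parameter $M_0$ is large, $0\in\Bbf_{16r_L}(p_L)$. That ball contains no point of
density $Q$ when $L\in\Wscr_h$ \cite[Proposition 3.1]{DS4}. Hence $L\in\Wscr_e$, which
means $\Ebf(T_{0,t_j},\Bbf_L)>C_e\mm_j\ell(L)^{2-2\delta_2}$. Since
$\Bbf_L\subset\Bbf_{C_0s_j/t_j}$, and the two radii are comparable, \eqref{e:stop} follows.

\section{The height envelope and a three-circles inequality}\label{s:envelope}

No center manifold appears in this section or in the next one. Planes are linear,
$m$-dimensional and, unless stated otherwise, unoriented. We fix
\[
\sigma:=2-\delta_2\in\,]2-2\delta_2,2[\,.
\]

\begin{definition}
For a plane $\pi$ let
$h_\pi(r):=r^{-m-2}\int_{\Bbf_r}\dist(z,\pi)^2\,d\|T\|$ if $r\leq1$, and
$h_\pi(r):=1$ if $r>1$. The \emph{height envelope} and its \emph{slope} are
\[
e_\pi(r):=\sup_{i\in\{0,1,2,\dots\}}2^{-i\sigma}h_\pi(2^ir)\,,\qquad
b_\pi(r):=\log_2\frac{e_\pi(2r)}{e_\pi(r)}\,.
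\]
\end{definition}

The goal of the section is the following proposition.

\begin{proposition}\label{p:envelope}
There are $C,\gamma>0$ such that, for every plane $\pi$ and every $r\leq1$,
\begin{align}
\Ebf(T,\Bbf_r)&\leq Ce_\pi(r)\,,\label{e:excess}\\
b_\pi(r/2)&\leq b_\pi(r)+Ce_\pi(r)^\gamma\,.\label{e:convex}
\end{align}
\end{proposition}

\subsection{Elementary properties}
The monotonicity formula gives $h_\pi\leq C$. Also $h_\pi(s)\leq Ch_\pi(s')$ for
$s\leq s'\leq2s$, and $e_\pi$ inherits this inequality. Therefore, for $r\leq1$,
\begin{gather}
e_\pi(r)=\max\{h_\pi(r),2^{-\sigma}e_\pi(2r)\},\qquad
cr^\sigma\leq e_\pi(r)\leq C,\label{e:basic}\\
e_\pi(s)\leq C(s/r)^\sigma e_\pi(r)\qquad\text{for all }s\geq r/2.\label{e:doubling}
\end{gather}
For \eqref{e:doubling}, choose $i\geq0$ with $s\leq2^ir\leq2s$. It follows that
\begin{equation}\label{e:contact}
-C\leq b_\pi(r)\leq\sigma,\qquad\text{and}\qquad
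b_\pi(r)<\sigma\ \Longrightarrow\ e_\pi(r)=h_\pi(r)\,.
\end{equation}
For fixed $r$, $e_\pi(r)$ is a maximum of finitely many continuous functions of $\pi$.

Suppose that $r_k\to0$, $\pi_k\to\pi$, and $T_{0,r_k}$ converges to a tangent cone $S_0$.
The mass measures converge as well. So for each fixed $i$, $h_{\pi_k}(2^ir_k)$ tends to
$\ell:=\int_{\Bbf_1}\dist(z,\pi)^2\,d\|S_0\|$, which does not depend on $i$. Since the
heights are uniformly bounded, we get
\begin{equation}\label{e:cone}
\lim_ke_{\pi_k}(r_k)=\lim_ke_{\pi_k}(2r_k)=\ell\,.
\end{equation}
By compactness this has two consequences.
\begin{itemize}
\item[(E1)] If $e_\pi(r)$ is small enough, then $r$ is as small as we wish, and
$T_{0,r}$ is as close as we wish to $Q\cur\pi$ in $\Bbf_{32}$, for one orientation
of $\pi$. Closeness is meant for currents, masses and supports. Indeed $r\to0$ by
\eqref{e:basic}, and $\ell=0$ forces $S_0=\pm Q\cur\pi$ by the constancy theorem.
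\item[(E2)] For all $\eps,\eta>0$ there is $r_0>0$ such that $|b_\pi(r)|<\eta$
whenever $r\leq r_0$ and $e_\pi(r)\geq\eps$.
\end{itemize}

\subsection{Lipschitz approximation}
Let $r\leq\frac1{32}$ and $S:=T_{0,r}$, and write $z=(x,y)\in\pi\times\pi^\perp$. Since
$T$ is stationary in $\Sigma$, for compactly supported fields $X$ in $\Bbf_{32}$ we have
\begin{equation}\label{e:first}
\int\dv_{\vec S}X\,d\|S\|=-\int H\cdot X\,d\|S\|,\qquad |H|\leq Cr,\qquad H\perp\vec S\,.
\end{equation}
The function $v:=|y|^2+\|H\|_\infty^2$ satisfies $\Delta_Sv\geq-v$ weakly. The mean value
inequality \cite[7.5(6)]{All} and the tilt-excess inequality \cite[Lemma 22.2]{Sim} give
\begin{equation}\label{e:allard}
\sup_{\spt S\cap\Bbf_{16}}|y|^2+\int_{\Bbf_1}|\pbf_{\vec S}-\pbf_\pi|^2\,d\|S\|
\leq C\big(h_\pi(32r)+r^2\big)\leq Ce_\pi(r)\,,
\end{equation}
where $\pbf$ denotes orthogonal projection. We also need Almgren's strong approximation
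theorem, in the following form.

\begin{theorem}[{\cite[Theorem 2.4]{DS3}}]\label{t:approx}
There is $\gamma_0\in\,]0,\frac12]$ with the following property. Let $S$ be
area-minimizing in a submanifold which is a graph of small slope over a subspace
containing $\pi$, with second fundamental form bounded by $\mathbf A$. Assume that in
$\Cbf_{12}:=B_{12}\times\pi^\perp$ the current $S$ has bounded support and no boundary,
and projects to $Q\cur{B_{12}}$. Assume also that
$\int_{\Cbf_{12}}|\vec S-\vec\pi|^2\,d\|S\|+\mathbf A^2\leq\delta$, with $\delta$
sufficiently small. Then there are a map $f:B_3\to\Acal_Q(\pi^\perp)$ and a closed set
$K\subset B_3$ such that $S$ coincides with the graph of $f$ in $K\times\pi^\perp$ and
\begin{gather}
\Lip(f)\leq C\delta^{\gamma_0},\qquad\int_{B_3}|Df|^2\leq C\delta,\label{e:lip}\\
|B_3\setminus K|+\|S\|\big((B_3\setminus K)\times\pi^\perp\big)\leq C\delta^{1+\gamma_0}.
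\label{e:bad}
\end{gather}
\end{theorem}

The mass bound in \eqref{e:bad} follows from the estimate on $\|S\|(\Cbf_3)$ in the cited
theorem, after subtracting the Taylor expansion of the area of the graph over $K$.

\begin{proof}[Proof of \eqref{e:excess}]
Let $\Ebf_\pi(r)$ be the smaller of the values of $\Ebf(T,\Bbf_r,\pi)$ for the two
orientations of $\pi$. We show that $q(r):=\Ebf_\pi(r)/e_\pi(r)$ is bounded on $]0,1]$,
uniformly in $\pi$. Fix a small $\eps>0$. If $e_\pi(r)>\eps$, then $q(r)\leq C/\eps$.

If $e_\pi(r)\leq\eps$, then by (E1) Theorem \ref{t:approx} applies to the restriction of
$S=T_{0,r}$ to a ball of radius between $15$ and $16$, with
\[
\delta:=C\big(\Ebf_\pi(16r)+r^2\big)\leq Ce_\pi(r)\big(q(16r)+1\big)\,.
\]
By (E1) again, $\delta$ is as small as we wish if $\eps$ is small. On the graph of $f$
we have $|\vec S-\vec\pi|\leq C|\pbf_{\vec S}-\pbf_\pi|$. Thus \eqref{e:allard} and
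\eqref{e:bad} give $\Ebf_\pi(r)\leq Ce_\pi(r)+C\delta^{1+\gamma_0}$. For a suitable $\eps$
this implies
\[
q(r)\leq C+\tfrac12q(16r)\,.
\]
After finitely many iterations we reach a radius where $e_\pi>\eps$. Hence $q\leq C$.
\end{proof}

\begin{lemma}\label{l:variations}
There are $\eps,\gamma>0$ such that, if $r\leq1$ and $e:=e_\pi(r)\leq\eps$, then there is a
Lipschitz map $f:B_3\to\Acal_Q(\pi^\perp)$ with
\begin{gather}
\Big|h_\pi(sr)-s^{-m-2}\int_{B_s}|f|^2\Big|\leq Ce^{1+\gamma}
\qquad\text{for }\tfrac12\leq s\leq2,\label{e:height}\\
\Big|\int\psi|Df|^2+\sum_if_i\cdot(Df_i\,\nabla\psi)\Big|
\leq C\Lip(\psi)\,e^{1+\gamma},\label{e:outer}\\
\Big|\int|Df|^2\dv Y-2\sum_iDf_i:(Df_i\,DY)\Big|\leq C\Lip(Y)\,e^{1+\gamma},\label{e:inner}
\end{gather}
for all Lipschitz functions $\psi$ and vector fields $Y$ on $\pi$ supported in $\bar B_2$.
\end{lemma}

\begin{proof}
Take $S$, $f$ and $K$ as in the previous proof. Since $q\leq C$, we now know that
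$\delta\leq Ce$. By \eqref{e:allard} we may compose $f$ with the nearest point projection
onto a ball of radius $Ce^{1/2}$ without changing it on $K$. So we assume
$|f|^2\leq Ce$. Set
\[
\gamma:=\min\{\gamma_0,\tfrac1\sigma-\tfrac12\}>0\,.
\]
By \eqref{e:bad}, in the integral of a bounded function over $\Cbf_3$ we can replace $S$
by the graph of $f$, with an error $O(e^{1+\gamma})$. On the $i$-th sheet the metric is
$g_i={\rm Id}+Df_i^{\,t}Df_i$ and the area element is
$J_i=1+\frac12|Df_i|^2+O(|Df_i|^4)$.

The conditions $|x|<s$ and $|x|^2+|f_i(x)|^2<s^2$ differ only in an annulus of width $Ce$.
Together with $|f|^2\leq Ce$ and $|J_i-1|\leq Ce^{2\gamma_0}$, this gives \eqref{e:height}.

For the other two estimates we may assume, by mollification, that $\psi$ and $Y$ are
smooth, supported in $B_3$, and have $C^1$ norm at most $1$. We use \eqref{e:first} with
$X=(0,\psi(x)y)$ and with $X=(Y(x),0)$, cut off for large $|y|$. In the first case
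$|H\cdot X|\leq Cr|y|$. In the second case $|H\cdot X|\leq Cr|\vec S-\vec\pi|$, because
$H\perp\vec S$. As $r\leq Ce^{1/\sigma}$ by \eqref{e:basic}, in both cases the right-hand
side of \eqref{e:first} is bounded by $Cre^{1/2}\leq Ce^{1+\gamma}$. On the $i$-th sheet,
$J_i\dv X$ equals, respectively,
\begin{align*}
J_i\,g_i^{ab}\,\partial_a(\psi f_i)\cdot\partial_bf_i
&=\psi|Df_i|^2+f_i\cdot(Df_i\,\nabla\psi)+O(|Df_i|^3),\\
J_i\,g_i^{ab}\,\partial_aY_b
&=\dv Y+\tfrac12|Df_i|^2\dv Y-Df_i:(Df_i\,DY)+O(|Df_i|^4).
\end{align*}
Now sum over $i$ and integrate, using $\int\dv Y=0$ and
$\int|Df|^3\leq Ce^{1+\gamma_0}$.
\end{proof}

\subsection{Three circles}

\begin{lemma}\label{l:three}
Let $e:=e_\pi(r)\leq\eps$ be as in Lemma \ref{l:variations}. Then
\[
2h_\pi(r)\leq\Lambda\,h_\pi(r/2)+\Lambda^{-1}h_\pi(2r)+Ce^{1+\gamma}\,,
\]
where $C$ is uniform for $\Lambda$ in a compact subset of $]0,\infty[$.
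\end{lemma}

\begin{proof}
For $s\in[\frac12,2]$ let $\psi_s(x):=\frac12(s^2-|x|^2)_+$ and
\begin{align*}
A(s)&:=\int_{B_s}|f|^2,& B(s)&:=\int_{B_s}\sum_if_i\cdot(Df_i\,x),\\
G(s)&:=\int_{B_s}\sum_i|Df_i\,x|^2,& D(s)&:=\int\psi_s|Df|^2.
\end{align*}
We write $\approx$ for equality up to $O(e^{1+\gamma})$. The divergence theorem gives
$sA'=mA+2B$. Estimate \eqref{e:outer} with $\psi=\psi_s$ gives $D\approx B$. Estimate
\eqref{e:inner} with $Y=\psi_sx$ gives $\int_{B_s}|x|^2|Df|^2\approx(m-2)D+2G$. Hence
\[
sD'=s^2\int_{B_s}|Df|^2=2D+\int_{B_s}|x|^2|Df|^2\approx mD+2G\,.
\]
Write $\Lambda=4^{\kappa-1}$, and set $U:=s^{-m-2\kappa}A$ and
$V:=2s^{-m-2\kappa}(D-\kappa A)$. The three relations above give $sU'\approx V$ and
\[
sV'\approx4s^{-m-2\kappa}\big(G-2\kappa B+\kappa^2A\big)
=4s^{-m-2\kappa}\int_{B_s}\sum_i|Df_i\,x-\kappa f_i|^2\geq0\,.
\]
Therefore
\[
U(2)-2U(1)+U(\tfrac12)\approx\int_1^2\big(V(s)-V(\tfrac s2)\big)\frac{ds}s
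\geq-Ce^{1+\gamma}\,.
\]
By \eqref{e:height}, $U(s)\approx s^{2-2\kappa}h_\pi(sr)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{e:convex}]
Slopes are bounded, so we may assume that $e:=e_\pi(r)$ is small. If $b_\pi(r)=\sigma$
there is nothing to prove. Otherwise $h_\pi(r)=e$ by \eqref{e:contact}. Apply Lemma
\ref{l:three} with $\Lambda=2^{b_\pi(r/2)}=e/e_\pi(r/2)$, and use $h_\pi\leq e_\pi$ on the
right-hand side. We get
\[
2e\leq e+2^{\,b_\pi(r)-b_\pi(r/2)}\,e+Ce^{1+\gamma}\,.
\]
Thus $2^{\,b_\pi(r)-b_\pi(r/2)}\geq1-Ce^\gamma$, which gives \eqref{e:convex}.
\end{proof}

\section{The decay exponent}\label{s:exponent}

Define
\[
\beta:=\limsup_{r\downarrow0}\ \sup_\pi b_\pi(r)\leq\sigma\,.
\]

\begin{proposition}\label{p:exponent}
We have $\liminf_{r\downarrow0}\inf_\pi b_\pi(r)\geq0$. In particular $\beta\geq0$, and if
$\beta=0$ then $b_\pi(r)\to0$ uniformly in $\pi$. Moreover there is a plane $\pi_*$ such that
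\[
\lim_{r\downarrow0}b_{\pi_*}(r)=\beta\qquad\text{and}\qquad
e_{\pi_*}(r)=O(r^a)\quad\text{for every }a<\beta\,.
\]
\end{proposition}

The proposition follows from a uniform almost monotonicity of the slope.

\begin{lemma}\label{l:monotone}
For every $\eta>0$ there is $r_\eta\in\,]0,1]$ such that
$b_\pi(r)\leq b_\pi(2^Jr)+\eta$ for every plane $\pi$, every $r>0$ and every integer $J\geq0$
with $2^Jr\leq r_\eta$.
\end{lemma}

\begin{proof}
We prove the statement with $4\eta$ in place of $\eta$. Let $\eps>0$ be small, depending
on $\eta$, and let $r_\eta$ be the radius given by (E2). For $0\leq l\leq J$ write
$b_l:=b_\pi(2^lr)$ and $e_l:=e_\pi(2^lr)$. We know that
\[
e_{l+1}=2^{b_l}e_l,\qquad b_l-b_{l+1}\leq Ce_{l+1}^\gamma,\qquad
|b_l|\geq\eta\ \Longrightarrow\ e_l<\eps\,.
\]
Suppose that $b_0>b_J+4\eta$. Then $b_0\geq2\eta$ or $b_J\leq-2\eta$.

If $b_0\geq2\eta$, let $j$ be the first index with $b_j<b_0-\eta$. For $l<j$ we have
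$b_l\geq\eta$, so $e_l<\eps$ and $e_{l+1}\geq2^\eta e_l$. Also $e_j\leq4e_{j-1}$. Summing a
geometric series,
\[
\eta<b_0-b_j\leq C\sum_{l=1}^je_l^\gamma\leq C(\eta)\eps^\gamma\,.
\]
If $b_J\leq-2\eta$, let $i$ be the last index with $b_i>b_J+\eta$. For $i<l\leq J$ we have
$b_l\leq-\eta$, so $e_l<\eps$ and $e_{l+1}\leq2^{-\eta}e_l$. Hence
\[
\eta<b_i-b_J\leq C\sum_{l=i+1}^Je_l^\gamma\leq C(\eta)\eps^\gamma\,.
\]
Both conclusions are false when $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exponent}]
For $r\leq r_\eta$, Lemma \ref{l:monotone} gives
$e_\pi(r)\leq2^{i(b_\pi(r)+\eta)}e_\pi(2^{-i}r)$ for all $i\geq 0$. Since $e_\pi(r)>0$, letting
$i\to\infty$ shows that
\begin{equation}\label{e:implication}
e_\pi(s)=O(s^a)\ \text{ as }s\downarrow0\quad\Longrightarrow\quad
b_\pi(r)\geq a-\eta\ \text{ for all }r\leq r_\eta\,.
\end{equation}
The hypothesis holds for every plane with $a=0$. This proves the first claim.

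Next choose $r_k\to0$ and $\pi_k\to\pi_*$ with $b_{\pi_k}(r_k)\to\beta$, and fix $\eta>0$. For
large $k$, Lemma \ref{l:monotone} gives $b_{\pi_k}(2^ir_k)\geq\beta-2\eta$ whenever $i\geq0$ and
$2^ir_k\leq r_\eta$. Multiply the corresponding ratios of the envelope, and use
$e_{\pi_k}\leq C$ and \eqref{e:doubling}. We find
\[
e_{\pi_k}(s)\leq C(\eta)\,s^{\beta-2\eta}\qquad\text{for }r_k\leq s\leq1\,.
\]
Letting $k\to\infty$ with $s$ fixed, the same bound holds for $e_{\pi_*}(s)$ on $]0,1]$. By
\eqref{e:implication}, $b_{\pi_*}(r)\geq\beta-3\eta$ for $r\leq r_\eta$. Since $\eta$ is arbitrary
and $\limsup_{r\downarrow 0} b_{\pi_*}(r)\leq\beta$, the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{t:main}: infinitely many intervals of flattening}
\label{s:infinite}

In this section we assume that $s_j>0$ for all $j$, so that $t_j\to0$.

\begin{proposition}\label{p:infinite}
In this case $\beta\leq2-2\delta_2$, and every fine blow-up is homogeneous of degree
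$1+\frac\beta2$. If $\beta<2-2\delta_2$, then $\inf_js_j/t_j>0$.
\end{proposition}

\subsection{The envelope controls the center manifolds}
Let $j$ be large and let $\pi$ be any plane. By \eqref{e:m}, \eqref{e:stop}, \eqref{e:excess}
and \eqref{e:doubling},
\begin{equation}\label{e:sj}
\bar\eps^2s_j^{2-2\delta_2}\leq\mm_j(s_j/t_j)^{2-2\delta_2}\leq Ce_\pi(s_j)\,.
\end{equation}
Taking $\pi=\pi_*$ and using Proposition \ref{p:exponent}, we obtain
$\beta\leq2-2\delta_2<\sigma$. We claim next that
\begin{equation}\label{e:mj}
\mm_j\leq Ce_\pi(t_j)\,.
\end{equation}
The excess in \eqref{e:m} is bounded in this way by \eqref{e:excess} and \eqref{e:doubling}.
If $t_j=s_{j-1}$, the other term in \eqref{e:m} is bounded by \eqref{e:sj}. If $t_j<s_{j-1}$,
then $\Ebf(T,\Bbf_{6\sqrt m\,r})>\eps_3^2$ for $r$ slightly larger than $t_j$. Thus
$e_\pi(t_j)\geq c$, and \eqref{e:mj} holds again.

\subsection{Homogeneity of fine blow-ups}\label{ss:homogeneity}
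Let $u$ be a fine blow-up, with the notation of Section \ref{ss:compactness}. Set
$\varrho_k:=\bar r_kt_{j(k)}\in\,]r_k,2r_k]$ and $\bar T_k:=T_{0,\varrho_k}$, so that
$\bar T_k\to Q\cur{\pi_0}$. We choose
\[
\pi_k:=\begin{cases}\pi_*&\text{if }\beta>0,\\
T_{\bar p_k}\bar\Mcal_k&\text{if }\beta=0,\end{cases}
\qquad\qquad\epsilon_k:=e_{\pi_k}(\varrho_k)^{1/2}\,.
\]
In both cases $\pi_k\to\pi_0$. For $\beta>0$ this is because $e_{\pi_*}(\varrho_k)\to0$, so that
$\pi_*=\pi_0$ by \eqref{e:cone}. For $\beta=0$ it follows from (C1).

In both cases Proposition \ref{p:exponent} gives $b_{\pi_k}(\rho\varrho_k)\to\beta<\sigma$ for every
fixed $\rho>0$. By \eqref{e:contact}, envelope and height then agree at $\rho\varrho_k$ for large $k$.
So the functions $g_k(\rho):=\epsilon_k^{-2}h_{\pi_k}(\rho\varrho_k)$ satisfy
\begin{equation}\label{e:gk}
g_k(1)\to1\qquad\text{and}\qquad\frac{g_k(\rho)}{g_k(\rho/2)}\to2^\beta\,.
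\end{equation}
We now compute the limit of $g_k$ in terms of $u$. After rotations which converge to the identity, we
may assume that $\pi_k=\pi_0$. We write $z=(x,y)\in\pi_0\times\pi_0^\perp$.

\medskip
\emph{Step 1: the center manifolds.}
By (C1), $\bar\Mcal_k$ is a graph of small slope over $B_{7/4}$. We write it as the graph of
$\epsilon_kw_k$. Since $t_{j(k)}\geq\varrho_k/2$, the estimates \eqref{e:curv}, \eqref{e:mj} and
\eqref{e:doubling} give
\[
|A_{\bar\Mcal_k}|^2\leq C\mm_{j(k)}\bar r_k^2\leq C\bar r_k^{2-\sigma}e_{\pi_k}(\varrho_k)
\leq C\epsilon_k^2\,.
\]
Hence
\begin{equation}\label{e:wk}
\|D^2w_k\|_{C^0(B_{7/4})}\leq C\,.
\end{equation}

\emph{Step 2: the sheets.}
For $x\in B_{3/2}$ let $F_{k,i}(x):=\exp_k(x)+\hbf_k(u_k)_i(x)$, and let $G_k\subset B_{3/2}$ be the
set where $\bar r_k\exp_k(x)\in\Kcal_{j(k)}$. By (C1) and \eqref{e:N}, the maps $F_{k,i}$ converge
uniformly to the identity, their Jacobians $J_{k,i}$ converge to $1$ in $L^\infty$, and
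$|B_{3/2}\setminus G_k|\to0$. Over $\exp_k(G_k)$ these maps parametrize $\bar T_k$. There is no
cancellation, since all sheets project to $\bar\Mcal_k$ with the same orientation. The area formula
\cite[Section 1]{DS2} therefore gives
\[
\|\bar T_k\|=\mu_k+\nu_k,\qquad
\mu_k:=\sum_i(F_{k,i})_\sharp\big(J_{k,i}\,\mathcal L^m\res G_k\big),\qquad\nu_k\geq0\,.
\]
For $\rho<\frac32$, both $\|\bar T_k\|(\Bbf_\rho)$ and $\mu_k(\Bbf_\rho)$ tend to $Q\omega_m\rho^m$.
Hence $\nu_k(\Bbf_\rho)\to0$.

Let $\xi_k:=\pbf_{\pi_0}\circ\exp_k$, $v_k:=\pbf_{\pi_0^\perp}\circ u_k$ and
$\lambda_k:=\hbf_k/\epsilon_k$. Then $\xi_k\to{\rm id}$ in $C^1$, $v_k\to u$ in $L^2$, and
\begin{equation}\label{e:sheets}
\epsilon_k^{-1}\,y(F_{k,i})=w_k\circ\xi_k+\lambda_k(v_k)_i\,.
\end{equation}

\emph{Step 3: the limit.}
By \eqref{e:allard}, $|y|\leq C\epsilon_k$ on $\spt\bar T_k\cap\Bbf_2$. So the functions
\eqref{e:sheets} are uniformly bounded a.e.\ on $G_k$. Subtracting their average over $i$ eliminates
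$w_k$ and yields
\[
\lambda_k^2\int_{G_k}\sum_i|(v_k)_i-\boldsymbol\eta\circ v_k|^2\leq C\,.
\]
The integral tends to $1$ by (C2), so $\lambda_k$ is bounded. It follows that $w_k\circ\xi_k$ is bounded
in $L^2(G_k)$. By \eqref{e:wk}, $w_k$ differs from an affine map by a bounded amount in $C^2$. These
affine maps are then bounded in $L^2(\xi_k(G_k))$, and hence bounded. Passing to a subsequence,
$\lambda_k\to\lambda\geq0$ and $w_k\to w$ in $C^1$, with $w\in C^{1,1}$.

We integrate $\epsilon_k^{-2}|y|^2$, which is bounded, against $\mu_k+\nu_k$. By dominated convergence
and $\boldsymbol\eta\circ u=0$, for every $\rho<\frac32$,
\begin{equation}\label{e:g}
\begin{aligned}
g_k(\rho)\to g(\rho)&:=\rho^{-m-2}\int_{B_\rho}\sum_i|w+\lambda u_i|^2\\
&\phantom{:}=Q\rho^{-m-2}\int_{B_\rho}|w|^2+\lambda^2h_u(\rho)\,.
\end{aligned}
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{e:gk}, $g(1)=1$ and $g(\rho)=2^\beta g(\rho/2)$. In particular $g(2^{-i})=2^{-i\beta}$ is
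bounded, so \eqref{e:g} forces $w(0)=0$. If $\beta>0$, then $g(2^{-i})\to0$, which forces $Dw(0)=0$. If
$\beta=0$, then $Dw_k(\xi_k(0))=0$ by the choice of $\pi_k$, and again $Dw(0)=0$. Thus
$|w(x)|\leq C|x|^2$ and
\[
0\leq g(\rho)-\lambda^2h_u(\rho)\leq C\rho^2\,.
\]
Since $\beta<2$, the function $P(\rho):=\lambda^2\rho^{-\beta}h_u(\rho)$ satisfies $P(2^{-i})\to1$. Hence
$\lambda>0$. By (F), $I_u(0)=1+\frac\beta2$ and $P$ is nondecreasing, with limit $1$ at the origin. For
every $\rho<\frac32$ we then have
\[
1\leq P(\rho)\leq\rho^{-\beta}g(\rho)=\lim_{i\to\infty}(2^{-i}\rho)^{-\beta}g(2^{-i}\rho)
=\lim_{i\to\infty}P(2^{-i}\rho)=1\,.
\]
So $P$ is constant, and $u$ is homogeneous of degree $1+\frac\beta2$ by (F).

\subsection{Length of the intervals}
Let $\beta<a<2-2\delta_2$, and suppose that $s_{j(k)}/t_{j(k)}\to0$ for some sequence $j(k)\to\infty$. By
\eqref{e:decay}, a subsequence of $r_k:=2s_{j(k)}$ is a blow-up sequence. We apply Section
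\ref{ss:homogeneity} to it, noting that $\bar r_k\to0$.

For large $k$ we have $b_{\pi_k}\leq a$ on $]0,t_{j(k)}]$, so
$e_{\pi_k}(t_{j(k)})\leq C\bar r_k^{-a}\epsilon_k^2$. Use in turn \eqref{e:mj}, the fact that $\lambda>0$,
\eqref{e:conv} with $D_u(1)>0$, and \eqref{e:decay}. This gives
\[
\mm_{j(k)}\bar r_k^{a}\leq C\epsilon_k^2\leq C\hbf_k^2\leq C\bar r_k^{-m}\Dbf_{j(k)}(\bar r_k)
\leq C\mm_{j(k)}\bar r_k^{2-2\delta_2}\,,
\]
which is impossible as $\bar r_k\to0$. The proof of Proposition \ref{p:infinite} is complete.

\section{Proof of Theorem \ref{t:main}: finitely many intervals of flattening}\label{s:finite}

Assume now that $s_J=0$, and drop the index $J$ from $N_J,\Dbf_J,\Hbf_J,\Ibf_J$.

\begin{proposition}\label{p:finite}
In this case $\Ibf(r)$ has a finite limit $I_0\geq2-\delta_2$ as $r\downarrow0$, and every fine blow-up is
homogeneous of degree $I_0$.
\end{proposition}

\begin{proof}
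Let $\Omega:=\log\max\{\Ibf,1\}$ and $\boldsymbol\Sigma(r):=\int\phi(d/r)|N|^2$, where $d$ is the geodesic
distance from $p_J$. We quote two facts from \cite{DS5}. First, $\Hbf>0$ on $]0,3]$, by the proof of
Theorem 5.1 there. Second, by Proposition 3.5 and the proof of Theorem 3.2 there, for some
$\gamma_3\in\,]0,1/m]$ and at a.e.\ $r$ with $\Ibf(r)>1$,
\[
-\Omega'\leq Cr^{\gamma_3m-1}+C\Dbf^{\gamma_3-1}\Dbf'+C\frac{\boldsymbol\Sigma\,\Dbf'}{\Dbf^2}\,,
\qquad\boldsymbol\Sigma+r\boldsymbol\Sigma'\leq Cr^2\Dbf\,.
\]
On an interval $]a,b[$ where $\Ibf>1$, integration by parts gives
\[
\int_a^b\frac{\boldsymbol\Sigma\,\Dbf'}{\Dbf^2}\leq\frac{\boldsymbol\Sigma(a)}{\Dbf(a)}
+\int_a^b\frac{\boldsymbol\Sigma'}{\Dbf}\leq Cb^2\,.
\]
As $\Dbf(b)\leq Cb^m$, we get $\Omega(a)\leq\Omega(b)+Cb^{\gamma_3m}$. This extends to all $0<a<b\leq1$: stop
the integration at the first zero of $\Omega$ in $[a,b]$, if there is one. Hence
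\[
I_0:=\lim_{r\downarrow0}\max\{\Ibf(r),1\}
\]
exists and is finite. By \eqref{e:conv}, $I_u\leq I_0$ for every fine blow-up $u$.

By \eqref{e:decay}, every vanishing sequence of radii has a subsequence which generates a fine blow-up. So
\eqref{e:conv} and \eqref{e:Hu} imply
\[
\liminf_{r\downarrow0}\frac{\Hbf(r/2)}{\Hbf(r)}\geq2^{-(m-1+2I_0)}\,.
\]
Iterating, for every $\eta>0$ there is $c(\eta)>0$ with
\begin{equation}\label{e:lower}
\Hbf(r)\geq c(\eta)\,r^{m-1+2I_0+\eta}\qquad\text{for }r=2^{-i},\ i\geq0\,.
\end{equation}
On the other hand $\Hbf(r)\leq Cr^{m+1+2\beta_2}$ by \eqref{e:N}. Thus $I_0\geq1+\beta_2>1$, and consequently
$\Ibf(r)\to I_0$. By \eqref{e:conv}, every fine blow-up has $I_u\equiv I_0$ and is homogeneous of degree
$I_0$. Finally, for small $r$ we now have $\Hbf(r)\leq r\Dbf(r)\leq Cr^{m+3-2\delta_2}$ by \eqref{e:decay}.
Comparing with \eqref{e:lower} gives $I_0\geq2-\delta_2$.
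\end{proof}

Propositions \ref{p:infinite} and \ref{p:finite} show that all fine blow-ups have the same frequency, namely
\begin{equation}\label{e:degree}
\Irm(T,0)=\begin{cases}
1+\frac\beta2\in[1,2-\delta_2]&\text{if $s_j>0$ for all $j$},\\
I_0\in[2-\delta_2,\infty[&\text{if $s_J=0$ for some $J$}.
\end{cases}
\end{equation}
This proves Theorem \ref{t:main}.

\section{Proof of Theorem \ref{t:consequences}}

Statements (i), (ii), (v) and (vi) are contained in Propositions \ref{p:infinite} and \ref{p:finite} and in
\eqref{e:degree}.

For (iv), let $a$ be as in the statement. Then $\Ebf(T,\Bbf_r)=O(r^a)$. This follows from \eqref{e:decay} if
there are finitely many intervals of flattening. Otherwise it follows from \eqref{e:excess} and Proposition
\ref{p:exponent}, since $a<\beta$. The optimal oriented planes at two scales $r$ and $r'\in[r/2,r]$ therefore
differ by $O(r^{a/2})$. Summing over dyadic scales, they converge to an oriented plane $\pi_0$ with
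$\Ebf(T,\Bbf_r,\pi_0)=O(r^a)$. In particular $Q\cur{\pi_0}$ is the only tangent cone.

For (iii), let $r_k$ be a blow-up sequence. Every subsequence has a further subsequence which generates a fine
blow-up $u$ and along which $r_k/(t_{j(k)}\bar r_k)$ converges to some $\rho\in[\frac12,1]$. By \eqref{e:conv}
and (i),
\[
\Ibf_{j(k)}(r_k/t_{j(k)})\to I_u(\rho)=\Irm(T,0)\,.
\]
Hence the whole sequence converges. If $\Irm(T,0)>1$, then by (iv) every vanishing sequence of radii is a
blow-up sequence, and the uniform convergence follows. \qed

\end{document}
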